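\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\title{Quantum Kicked Dynamics and Delocalization\\
at Every Rational Frequency Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the quantum kicked harmonic oscillator delocalizes in
momentum at every rational ratio $r/q$ of its two frequencies, for every
nonzero kick strength and every value of Planck's constant. The only
exceptions are explicit antiresonances, where the motion is periodic.
In all other cases no quasi-energy band is flat, and the mean square
momentum gained by the infinite-temperature ensemble is unbounded in
time. This includes the quasicrystal ratios $q=5$ and $q\ge7$, which
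have no translation symmetry. For the crystal ratios $q=3,4,6$ the
spectrum is purely continuous and every initial state delocalizes. If
in addition the flux is rational, the spectrum is absolutely continuous
and the mean square momentum grows quadratically.
\end{abstract}

\newpage

Whether classical chaotic diffusion survives quantization can depend on
the arithmetic of the frequencies involved. The standard example is the
kicked rotator. Interference stops its diffusion at typical irrational
ratios [1], while rational ratios produce quasi-energy bands [2].
Guarneri [3] proved that at a primitive resonance none of these bands is
flat. For the kicked harmonic oscillator [4], Frasca [5] obtained
quadratic growth of the mean square momentum at the main resonance. He
then argued, by analogy with a tight-binding model, that delocalization
should occur at every rational ratio.

Classically, a ratio $r/q$ with $q\ge3$ produces a stochastic web, which
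is a crystal for $q=3,4,6$ and a quasicrystal otherwise [4]. In the
crystal case the quantum evolution over $q$ kicks commutes with a
lattice of phase-space translations, and this is the basis of the
existing arguments for extended states [6]. The symmetry makes every
eigenvalue infinitely degenerate but does not exclude eigenvalues. They
do occur, at the antiresonances found by Dana [7]. Exact solutions are
known when the rotated kicks commute [8]. In the quasicrystal case the
symmetry is absent, and simulations with a cosine kick show that weakly
kicked wave packets spread very little [9]. We know of no earlier proof
of delocalization at a quasicrystal ratio, nor of one covering all
parameters at the crystal ratios.

The aim of this paper is to prove the rational-ratio prediction of
Ref.~[5], in the form stated below, and to find all its exceptions. We
first exclude flat bands by continuing the phases of the kicks to complex
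values, where each kick becomes hyperbolic. This is Guarneri's idea [3]
for finite Bloch matrices. Here there are in general no such matrices,
and we use von Neumann dimensions instead. We then show that bounded
motion without a flat band contradicts an index theorem. This mechanism
comes from the quantum Hall effect [10,11], with the phase plane in the
role of a Landau level.

Let us take the hamiltonian of Ref.~[5],
\[
 H=H_0-\alpha K\sin x\sum_n\delta(t-nT),\qquad
 H_0=\tfrac12(p^2+\alpha^2x^2).
\]
Put $\beta=(\hbar/2\alpha)^{1/2}$, so that $x=\beta(a^++a)$, and put
$z=\alpha K/\hbar$ and $\theta=\alpha T$. One period is described by
\[
 U=e^{iz\sin x}R,\qquad R=e^{-i\theta(a^+a+1/2)} .
\]
Throughout, $\theta=2\pi r/q$ with $r,q$ coprime. We define the evolution
over one cycle and the flux by
\[
 W=(-1)^rU^q,\qquad \Phi=\frac{\hbar\sin\theta}{2\pi\alpha}.
\]
Classical diffusion is measured by averaging over initial points in the
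phase plane. The quantum version of this average is the limit
$\Theta\to\infty$ of the Gibbs state $\rho_\Theta\propto e^{-H_0/\Theta}$.
The density of states $\nu$ and the momentum gain $G$ are defined by
\begin{equation}\label{def}
\begin{split}
 \int\lambda^N d\nu(\lambda)&=\lim_{\Theta\to\infty}\Tr\rho_\Theta W^N,\\
 G(N)&=\lim_{\Theta\to\infty}\Tr\rho_\Theta\,(W^{-N}p^2W^N-p^2).
\end{split}
\end{equation}
We shall see that both limits exist. A flat band is an atom of $\nu$.
For a given initial state, $\langle p^2\rangle_n$ denotes the mean square
momentum after $n$ kicks.

\stat{Theorem}{Let $K\ne0$ and $\hbar>0$. If $q=2$, or if $q\in\{4,6\}$
and $\Phi$ is an integer, then $W=1$. In every other case the following
statements hold.

(i) There is no flat band.

(ii) $G(N)\to\infty$ along a set of integers of density one.

(iii) If $q\in\{1,3,4,6\}$, the spectrum of $U$ is purely continuous, and
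$n^{-1}\sum_{k<n}\langle p^2\rangle_k\to\infty$ for every initial state of
finite energy.

(iv) If $q\in\{1,3,4,6\}$ and $\Phi$ is rational, the spectrum of $U$ is
purely absolutely continuous. For every initial state of finite energy,
$\langle p^2\rangle_n/n^2$ has a finite positive limit along each residue
class of $n$ modulo $q$.}

At the main resonance $q=1$, solved in Ref.~[5], we have
$W=e^{iz\sin x}$ and $W^{-N}pW^N=p+N\alpha K\cos x$, and all four
statements are immediate. For $q=2$ two successive kicks cancel. From
now on $q\ge3$.

We begin by writing $W$ as a product of rotated kicks. For
$\xi\in\mathbb C$ let $D(\xi)=\exp[i\beta(\xi a^++\bar\xi a)]$, and put
$\omega=e^{i\theta}$. Then
\begin{equation}\label{weyl}
 D(\xi)D(\eta)=e^{-i\beta^2\im(\bar\xi\eta)}D(\xi+\eta),\qquad
 R^{-1}D(\xi)R=D(\omega\xi).
\end{equation}
Since $R^q=(-1)^r$, we obtain
\[
 W=A_q\cdots A_1,\qquad A_j=\exp\left[\tfrac z2(u_j-u_j^{-1})\right],
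 \qquad u_j=D(\omega^j),
\]
with indices taken modulo $q$. Consecutive $u_j$ commute up to a factor
$e^{\pm2\pi i\Phi}$. If $q\in\{4,6\}$ and $\Phi$ is an integer, all the
$u_j$ commute. As $A_{j+q/2}=A_j^{-1}$, this gives $W=1$. We exclude these
cases in what follows.

The group $\Lambda=\mathbb Z[\omega]$ is free abelian of finite rank $d$.
It is a plane lattice for $q=3,4,6$. For the other $q$, $\cos\theta$ is
irrational. Let $|\xi|_*$ be the largest modulus of a Galois conjugate of
$\xi\in\Lambda$. The series $F=\sum_{\xi\in\Lambda}F_\xi D(\xi)$ with
$\sum|F_\xi|e^{c|\xi|_*}<\infty$ for all $c$ form a $*$-algebra
$\mathcal A$ containing $W$. It carries the trace $\tau(F)=F_0$, the norm
$\|F\|_2=\tau(F^*F)^{1/2}$, and the derivations
\[
 \partial_1D(\xi)=i\re\xi\,D(\xi),\qquad
 \partial_2D(\xi)=i\im\xi\,D(\xi).
\]
Since $[p,F]=-i\hbar\partial_1F$, we have
\begin{equation}\label{mom}
 W^{-N}pW^N=p-i\hbar\,W^{-N}\partial_1(W^N).
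\end{equation}
In the Gibbs state, with $g=\beta^2\Tr\rho_\Theta(a^+a+\frac12)$,
\[
 \Tr\rho_\Theta D(\xi)=e^{-g|\xi|^2},\qquad
 \Tr\rho_\Theta\,(pD(\xi)+D(\xi)p)=4i\alpha g\im\xi\;e^{-g|\xi|^2}.
\]
The last expression vanishes at $\xi=0$. For $\xi\neq0$ it tends to zero
as $g\to\infty$ and is bounded by $4\alpha/|\xi|$. Also
$1/|\xi|\le|\xi|_*^{d-1}$, because the product of the conjugates of $\xi$
is a nonzero integer. By dominated convergence the limits (\ref{def})
exist, $\nu$ is the spectral measure of $W$ in the state $\tau$, and
\begin{equation}\label{gain}
 G(N)=\hbar^2\|\partial_1(W^N)\|_2^2 .
\end{equation}

Let $\mathcal M$ be the von Neumann algebra generated by $\mathcal A$
acting on $L^2(\tau)=\ell^2(\Lambda)$. We write $1[\,\cdot\,]$ for spectral
projections and $\wedge$ for intersection of ranges. For $F$ in
$\mathcal M$, or a square matrix over $\mathcal M$, let $\nul F$ be the
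trace of its kernel projection. Thus $\nu(\{\lambda\})=\nul(W-\lambda)$.
We use two standard facts [12]. Multiplication by an invertible element
on either side preserves $\nul F$. For projections $P'\le P$ and $E$,
\begin{equation}\label{meet}
 \tau(P\wedge E)\le\tau(P'\wedge E)+\tau(P-P').
\end{equation}
We also need semicontinuity:
\begin{equation}\label{usc}
 \|F_k-F\|_2\to0\quad\Longrightarrow\quad \nul F\ge\limsup\nul F_k .
\end{equation}
Indeed, the kernel projections $E_k$ of $F_k$ satisfy $\|FE_k\|_2\to0$.
Every weak limit point $E$ therefore has $0\le E\le1$ and $FE=0$, so
$\tau(E)\le\nul F$.

We now make the phases complex. Given an additive map
$\ell:\Lambda\to\mathbb R$ and $w\in\mathbb C$, the rule
$\gamma_wD(\xi)=e^{w\ell(\xi)}D(\xi)$ defines an algebra automorphism of
$\mathcal A$.

\stat{Lemma 1}{For $F\in\mathcal A$, $\nul\gamma_wF$ does not depend on
$w\in\mathbb R$.}

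\noindent{\it Proof.} Put $X=\gamma_wF$ and
$f_\epsilon(w)=\tau\log(\epsilon+X^*X)$, with $0<\epsilon<1$. This function
is subharmonic, as in Ref.~[13], since with $X'=dX/dw$
\[
 \partial_w\partial_{\bar w}f_\epsilon=\epsilon\,
 \tau\big((\epsilon+X^*X)^{-1}(X')^*(\epsilon+XX^*)^{-1}X'\big)\ge0 .
\]
For imaginary $w$, $\gamma_w$ extends to a trace-preserving
$*$-automorphism of $\mathcal M$. Hence $f_\epsilon$ depends only on
$\re w$, and it is convex on $\mathbb R$. By bounded convergence,
$f_\epsilon(w)/\log\epsilon\to\nul\gamma_wF$ as $\epsilon\to0$. The limit
is concave and bounded on $\mathbb R$, so it is constant. \hfill$\square$

\medskip
The next lemma rests on the classical bound for the density of zeros of
a band-limited function. Lengths of arcs are normalized so that the
circle has length one.

\stat{Lemma 2}{Let $u,v$ be unimodular multiples of $D(\xi),D(\eta)$, with
$\xi,\eta\in\Lambda\setminus\{0\}$ and $uv=e^{2\pi i\phi}vu$. Let $I,J$ be
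arcs with $|I|+|J|\le1$. Suppose that $\phi$ is irrational, or that it has
reduced denominator $Q$ and $Q|I|$ is an integer. Then
$1[u\in I]\wedge1[v\in J]=0$.}

\noindent{\it Proof.} Under $\tau$ both $u$ and $v$ are uniformly
distributed, so endpoints do not matter. If the intersection is nonzero,
(\ref{meet}) allows us to shorten $J$ slightly and keep it nonzero. We may
thus assume $|J|<1-|I|$. Let $\psi$ lie in both ranges.

Cut the circle into finitely many arcs $I_0$ such that, for each of them,
the integers $n$ with $e^{2\pi in\phi}I\cap I_0=\emptyset$ have a density
$\delta>|J|$. For irrational $\phi$, short arcs will do, by
equidistribution. For rational $\phi$, cut at the rotated endpoints of
$I$, which gives $\delta=1-|I|$. If $\varphi$ is in the range of
$1[u\in I_0]$, then $\langle\varphi,v^n\psi\rangle=0$ for all these $n$.

Let $e^{2\pi ic}$ be the midpoint of $J$. By the spectral theorem,
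$e^{-2\pi inc}\langle\varphi,v^n\psi\rangle=f(n)$, where $f$ is entire and
$|f(w)|\le Ce^{\pi|J||\im w|}$. If $f\not\equiv0$, Jensen's formula on a
circle of large radius $L$ gives $2\delta L\le2|J|L+o(L)$, which is false.
So $\langle\varphi,\psi\rangle=f(0)=0$. This holds for every $I_0$, whence
$\psi=0$. \hfill$\square$

\stat{Lemma 3}{For $i=1,\dots,n$ let $B_i(w)$ be an invertible element of
an abelian von Neumann subalgebra $\mathcal C_i$ of $\mathcal M$, regarded
as an algebra of functions. Suppose that, as $w\to+\infty$,
$|B_i(w)|\to\infty$ almost everywhere on a projection
$E_i\in\mathcal C_i$, and $|B_i(w)|\to0$ almost everywhere on $1-E_i$. If
$E_i\wedge(1-E_{i+1})=0$ for all $i$ modulo $n$, then
$\nul(B_n\cdots B_1-\lambda)\to0$ for every $\lambda\ne0$.}

\noindent{\it Proof.} By row and column operations, this nullity equals
that of the system $\psi_i=B_i\psi_{i-1}$ in the unknowns
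$\psi_1,\dots,\psi_n$, where $\psi_0=\lambda^{-1}\psi_n$. Multiply the
$i$th equation by the invertible function that equals $B_i^{-1}$ where
$|B_i|>1$ and equals $1$ elsewhere. The coefficients are now uniformly
bounded, and they converge in $\|\cdot\|_2$ to those of
\[
 (1-E_i)\psi_i=E_i\psi_{i-1}.
\]
The two sides are orthogonal, so both vanish. Thus $\psi_i$ lies in the
range of $E_i\wedge(1-E_{i+1})=0$. The limiting system has nullity zero,
and (\ref{usc}) concludes the proof. \hfill$\square$

\medskip
We turn to statement (i). Choose $\ell$ so that all the numbers
$\ell_j=\ell(\omega^j)$ are nonzero. For $w>0$ the element $\gamma_wA_j$ is
a function of $u_j$, and
\[
 |\gamma_wA_j|=e^{Y_jC_j},\qquad Y_j=|z|\sinh(w|\ell_j|),\qquad
 C_j=\re v_j,
\]
where $v_j=\operatorname{sgn}(z\ell_j)u_j$. The projections $E_j=1[C_j>0]$
correspond to half circles. If $\Phi$ is irrational or has even
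denominator, Lemma 2 gives $E_j\wedge(1-E_{j+1})=0$. Lemmas 1 and 3 then
give
\[
 \nu(\{\lambda\})=\lim_{w\to\infty}\nul(\gamma_wW-\lambda)=0 .
\]
This proves (i) for these fluxes and all $q\ge3$.

When $\Phi$ has odd denominator the half-circle projections do intersect.
For a quasicrystal we overcome this by dividing each kick between its two
neighbors, in balanced shares.

\stat{Lemma 4}{If $q=5$ or $q\ge7$, one can choose $\ell$, with all
$\ell_j\ne0$, and write $Y_j=a_j+b_j$ in such a way that $a_j\to\infty$ and
$b_{j+1}/a_j\to1$ for all $j$ as $w\to\infty$.}

\noindent{\it Proof.} We first find $\ell$ such that the cyclic sequence
$\ell_j$ has no zero, takes its maximum at two adjacent sites and its
minimum at two adjacent sites, and is strictly monotone in between. Put
$\phi=2\pi/q$. By Galois conjugation, every real combination of
$\cos kj\phi$ and $\sin kj\phi$ with $k$ prime to $q$ comes from an additive
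map. If $4$ divides $q$, take $\ell_j=\cos(j-\frac12)\phi$.

Otherwise choose $m$ so that $t_0=(m+\frac12)\phi$ is closest to $\pi/2$,
and put $c=\cos t_0$. Then $m\ge1$. For even $q$ we have $c=0$, and for odd
$q$ we have $|c|=\sin(\pi/2q)<\frac12$. Set
\[
 \Delta(t)=(\cos t-c)(1+2c\cos t)=(1-2c^2)\cos t+c\cos2t .
\]
Define $\ell^0_0=0$ and $\ell^0_{j+1}-\ell^0_j=\Delta((j+\frac12)\phi)$.
This sequence is a combination of $\sin j\phi$ and, for odd $q$ only,
$\sin2j\phi$. Since $\Delta(t)$ has the sign of $\cos t-c$, it has the
required shape, with maximum at $m,m+1$ and minimum at $-m,-m-1$. Its only
zeros are $j=0$ and, for even $q$, $j=q/2$.

To remove them, consider the algebraic integer
\[
 y=2\cos m\phi-2\cos(m+1)\phi=4\sin(\pi/q)\sin t_0 .
\]
It equals $\sqrt5$ for $q=5$, lies in $(1,2)$ for $q=7,9,10,11$, and lies
in $(0,1)$ for $q\ge13$. Hence it is irrational, and there is a
$\mathbb Q$-linear map $f:\mathbb Q(\cos\phi)\to\mathbb Q$ with $f(1)=1$ and
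$f(y)=0$. For small $\epsilon>0$, the sequence
$\ell_j=\ell_j^0+\epsilon f(2\cos j\phi)$ comes from an additive map, has
the same shape, and has no zero.

As $\sum_j\ell_j=0$, the maximum is positive and the minimum negative. Let
the two sites of each extremal pair point to each other. Let every other
site point uphill if $\ell_j>0$ and downhill if $\ell_j<0$, hence to a
neighbor with strictly larger $|\ell|$. Give the bond along which $j$
points the weight $Y_j$, and give the remaining bonds the weight $w$. At
each site $j$, the bond along which $j$ does not point has weight
$o(Y_j)$. Let $j$ contribute exactly this weight to that bond, and the rest
of $Y_j$ to the bond along which it points. Call $a_j$ its contribution to
$(j,j+1)$ and $b_j$ its contribution to $(j-1,j)$. Then $a_j$ and $b_{j+1}$
are both asymptotic to the weight of $(j,j+1)$. \hfill$\square$

\medskip
Now let $q=5$ or $q\ge7$, and let $\Phi$ have odd denominator $Q\ge1$. Take
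$\ell,a_j,b_j$ from Lemma 4. The unitary $v_j^Q$ commutes with $v_{j\pm1}$.
Let $Z$ be the part of the unit circle where $|\re v|<\sin(\pi/2Q)$. Every
unimodular $t\ne\pm1$ has exactly one $Q$th root in $Z$. The real part
$\sigma(t)$ of this root is a strictly monotone function of $|\arg t|$. Put
\[
 \sigma_j=\sigma(v_j^Q),\qquad h_j=\tfrac12(\sigma_j-\sigma_{j+1}),\qquad
 S_j=\tfrac12(\sigma_j+\sigma_{j+1}).
\]
Both $h_j$ and $S_j$ commute with $v_j$ and $v_{j+1}$. The pair
$(v_j^Q,v_{j+1}^Q)$ is uniformly distributed on the two-torus, so $S_j$ has
no kernel. Where $v_j\notin Z$, the operators $C_j-h_j$ and $C_j+h_{j-1}$
have the sign of $C_j$. Where $v_j\in Z$ we have $C_j=\sigma_j$, so they
equal $S_j$ and $S_{j-1}$ respectively.

Define
\[
 B_j=e^{b_jC_j+a_{j-1}h_{j-1}},\qquad
 B_j'=e^{-b_jC_j-a_jh_j}\,\gamma_wA_j .
\]
Then $B_{j+1}B_j'=e^{b_{j+1}C_{j+1}}(\gamma_wA_j)e^{-b_jC_j}$, so the
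product $B_1B'_q\cdots B_3B_2'B_2B_1'$ is similar to $\gamma_wW$. Each
factor lies in an abelian algebra independent of $w$, and
\[
 \log|B_j'|=a_j(C_j-h_j),\qquad
 \log|B_{j+1}|=a_j\big(C_{j+1}+h_j+o(1)\big).
\]
To apply Lemma 3 we must check two kinds of intersection.

The first is $1[C_j-h_j>0]\wedge1[C_{j+1}+h_j<0]$. Restrict to the subspace
where $\pm S_j>0$. There the two projections are spectral projections of
$v_j$ and $v_{j+1}$, on arcs of lengths $(Q\pm1)/2Q$ and $(Q\mp1)/2Q$. Their
intersection is zero by the rational case of Lemma 2.

The second is $1[C_j+h_{j-1}>0]\wedge1[C_j-h_j<0]$. Both projections commute
with $v_j$, and the intersection vanishes where $v_j\notin Z$. It therefore
suffices to show that $1[S_{j-1}>0]\wedge1[S_j<0]=0$. Let $\bar\sigma$ be
$\sigma_j$ rounded down to a multiple of $\epsilon$, and set
\[
 P'=1[\sigma_{j-1}>-\bar\sigma]\le1[S_{j-1}>0],\qquad
 E=1[\sigma_{j+1}<-\bar\sigma]\ge1[S_j<0].
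\]
On each eigenspace of $\bar\sigma$, these are spectral projections of
$v_{j-1}^Q$ and $v_{j+1}^Q$ on complementary arcs. By (\ref{weyl}) these two
unitaries commute up to $e^{\pm2\pi i\phi}$ with $\phi=2Q^2\Phi\cos\theta$,
which is irrational. Lemma 2 gives $P'\wedge E=0$. By (\ref{meet}),
\[
 \tau\big(1[S_{j-1}>0]\wedge1[S_j<0]\big)\le
 \tau\big(1[0<S_{j-1}\le\epsilon]\big),
\]
and the right side tends to zero with $\epsilon$. Lemmas 1 and 3 now prove
(i) for every quasicrystal.

There remain $q=3,4,6$ with rational $\Phi$, of denominator $Q$, where Bloch
matrices are available. The phase factor in (\ref{weyl}) depends only on
the classes of $\xi,\eta$ in $\Lambda/2Q\Lambda$. The twisted regular
representation of this finite group gives unitary matrices $M(\xi)$, of
size $n=4Q^2$, with the same multiplication law as the $D(\xi)$. Let
$\Omega$ be the torus of characters of $\Lambda$, with Haar probability
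measure $d\chi$, and put $F(\chi)=\sum F_\xi\chi(\xi)M(\xi)$. Then
$\tau(F)=n^{-1}\int\Tr F(\chi)\,d\chi$. Diagonalizing each $M(\omega^j)$ and
expanding the determinant gives a finite sum
\[
 \det(W(\chi)-\lambda)=\sum_k c_k(\lambda)
 \exp\Big[iz\sum_j\im\big(e_{kj}\,\chi(\omega^j)\big)\Big],
\]
where $c_k(\lambda)$ and $e_{kj}$ are independent of $z$ and $\chi$.

Borel's theorem [14] states that exponentials of entire functions are
linearly independent over $\mathbb C$ if no two exponents differ by a
constant. Along a line $t\mapsto\chi e^{it\ell}$, the kicks with $\ell_j=0$
contribute constants to the exponents. The other kicks contribute $z$ times
trigonometric sums in $t$ with no constant term. Collecting the terms with
equal sums, we obtain the following rule.
\begin{quote}
$(*)$ If the determinant vanishes along the line, for a fixed $\lambda$, it
still vanishes there when $z$ is replaced by any $z'$ in all the kicks with
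$\ell_j\ne0$.
\end{quote}

Suppose that $\lambda$ is a flat band. The determinant vanishes on a set of
positive measure, hence everywhere by analyticity. Apply $(*)$ with all
$\ell_j\ne0$. Then $\lambda$ is an eigenvalue for every $\chi$ and every
strength $z'$. The value $z'=0$ gives $\lambda=1$, so $\nul(W-1)\ge1/n$ at
every real $z'$.

However, $W-1$ has a nonzero Taylor coefficient at $z'=0$. With
$s_j=(u_j-u_j^{-1})/2$, the first one is $s_1+s_2+s_3$ for $q=3$. For
$q=4,6$ the linear term cancels, and the quadratic term is
$\sum_{1\le k<j\le q/2}[s_j,s_k]$. It contains $D(\omega+\omega^2)$ with
coefficient $\frac i2\sin\pi\Phi\ne0$. In either case the leading
coefficient is a nonzero finite sum $F$, and (\ref{usc}) gives
$\nul F\ge1/n$. For injective $\ell$ and large $w$, a single term dominates
$\gamma_wF$, which is therefore invertible. This contradicts Lemma 1 and
completes the proof of (i).

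We now show that the absence of flat bands forces transport. The argument
uses the Hall index of Ref.~[10] and needs no translation symmetry of $W$.

\stat{Lemma 5}{Let $W\in\mathcal A$ be a unitary whose spectral measure
$\nu$ has no atoms. Then $\|\partial_1(W^N)\|_2+\|\partial_2(W^N)\|_2$ is
unbounded for $N\ge0$.}

\noindent{\it Proof.} Suppose that it is bounded. The elements
$b(N)=W^{-N}\partial_i(W^N)$ obey $b(N+1)=W^{-1}b(N)W+b(1)$. Let $-X_i$ be a
weak limit point in $L^2(\tau)$ of their Ces\`aro means. Then
$\partial_iW=[X_i,W]$, and hence $\partial_if(W)=[X_i,f(W)]$ for every
trigonometric polynomial $f$. Let $P=1[W\in J]$ for an arc $J$.
Approximating by Fej\'er means, and using that $\partial_i$ is a closed
multiplication operator on $\ell^2(\Lambda)$, we get $\partial_iP=[X_i,P]$.
As functions of $J$, both $\|X_iP\|_2^2$ and $\|PX_i\|_2^2$ are finite
measures without atoms. Therefore
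\begin{equation}\label{small}
 e(P):=\sum_\xi(1+|\xi|^2)|P_\xi|^2\to0
 \quad\text{uniformly as }|J|\to0 .
\end{equation}

Let $\Omega$ again be the character group of $\Lambda$, and consider the
operators $F_\chi=\sum F_\xi\chi(\xi)D(\xi)$ on $L^2(\mathbb R)$. The vectors
$\chi\mapsto\chi(\eta)\psi$, with $\eta\in\Lambda$ and $\|\psi\|=1$, are
total in $L^2(\Omega;L^2(\mathbb R))$, and each induces the state $\tau$. So
$F\mapsto(F_\chi)$ extends to a normal representation of $\mathcal M$, and
$P_\chi$ is a projection for almost every $\chi$. By means of the coherent
states $|\zeta\rangle$, identify $L^2(\mathbb R)$ with the Bargmann subspace
$\mathcal F$ of $L^2(\mathbb C,d^2\zeta/\pi)$, and extend $P_\chi$ by zero.
Parseval's identity gives for its integral kernel
\[
 \int|\langle\zeta|P_\chi|\zeta'\rangle|^2d\chi=k(\zeta-\zeta'),\qquad
 k(\eta)=\sum_\xi|P_\xi|^2e^{-|\eta-i\beta\xi|^2}.
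\]
In particular $\int|\eta|^2k(\eta)\,d^2\eta\le Ce(P)$.

Let $s$ be multiplication by $\zeta/|\zeta|$. Divide the plane into $m\ge4$
equal sectors. Write $P_\chi=P_\chi'+P_\chi''$, where $P_\chi'$ keeps the
blocks between equal or adjacent sectors, so that $\|P'_\chi\|\le3$.
Replacing $s$ by its central value in each sector changes it by at most
$\pi/m$, and adjacent central values differ by at most $2\pi/m$. Points
$\zeta,\zeta'$ in distinct nonadjacent sectors satisfy
$|\zeta|\le m|\zeta-\zeta'|$. These facts give
\begin{equation}\label{sector}
 \|[P_\chi',s]\|\le\frac{10\pi}m,\qquad
 \int\|P_\chi''\|_{\rm HS}^2\,d\chi\le C'm^2e(P).
\end{equation}
As $m$ is arbitrary, $[P_\chi,s]$ is almost surely a norm limit of
Hilbert--Schmidt operators, hence compact. So $P_\chi sP_\chi$ is a Fredholm
operator on the range of $P_\chi$. Call its index $\iota(\chi)$.

Take $m=64$. If $e(P)$ is small enough, (\ref{sector}) gives
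$\|[P_\chi,s]\|<1$ on a set of positive measure. On this set
$P_\chi sP_\chi$ is invertible and $\iota=0$. Next, for $t\in\mathbb C$,
conjugation by $D(t)$ sends $P_\chi$ to $P_{\chi\chi_t}$, where
$\chi_t(\xi)=e^{-2i\beta^2\im(\bar t\xi)}$. On $L^2(\mathbb C)$, $D(t)$ acts
as a translation times a phase, so it conjugates $s$ into a translate of
$s$. The difference of the two is a bounded function vanishing at
infinity, whose compression to $\mathcal F$ is compact. Hence
$\iota(\chi\chi_t)=\iota(\chi)$ almost everywhere. The characters $\chi_t$
with $t\in\mathbb Q+i\mathbb Q$ separate the points of $\Lambda$. They thus
form a countable dense subgroup of $\Omega$, which acts ergodically. It
follows that $\iota=0$ almost everywhere.

By (\ref{small}) we can partition the circle into finitely many arcs to
which this conclusion applies. For almost every $\chi$, their projections
add up to the projection on $\mathcal F$ and commute with $s$ modulo compact
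operators. The compression of $s$ to $\mathcal F$ then has index zero. But
in the oscillator basis this compression is a one-sided shift with positive
weights tending to one, and its index is $\pm1$. This is a contradiction.
\hfill$\square$

\medskip
To deduce (ii), put $g(N)=\|\partial_1(W^N)\|_2$. The trace-preserving
automorphism $D(\xi)\mapsto D(\omega\xi)$ sends $W$ to $A_1WA_1^{-1}$.
Therefore
\[
 \|(\cos\theta\,\partial_1-\sin\theta\,\partial_2)(W^N)\|_2
 =\|\partial_1(A_1W^NA_1^{-1})\|_2\le g(N)+2\|\partial_1A_1\|_2 .
\]
Since $\sin\theta\ne0$, statement (i) and Lemma 5 show that $g$ is
unbounded. It is also even and subadditive on $\mathbb Z$. If a set
$\{N\ge0:g(N)\le C\}$ had positive upper density, a maximal family of its
disjoint translates would be finite. Its difference set would then have
bounded gaps, and subadditivity would make $g$ bounded. So each such set
has density zero. With (\ref{gain}), this is (ii).

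For the last two statements let $q=3,4,6$. If $\psi$ is an oscillator
eigenstate, the numbers $\langle\psi|D(\xi)|\psi\rangle$ are summable over
the lattice $\Lambda$, and
\[
 \langle\psi|F|\psi\rangle=\tau(F\varrho),\qquad
 \varrho=\sum_\xi\langle\psi|D(\xi)|\psi\rangle D(-\xi)\in\mathcal M .
\]
These vectors are total, so the physical representation on $L^2(\mathbb R)$
extends to a normal representation of $\mathcal M$. Every spectral measure
of $W$ on $L^2(\mathbb R)$ is thus absolutely continuous with respect to
$\nu$. By (i), neither $W$ nor $U$ has an eigenvalue. By Wiener's theorem,
the time-averaged population of each oscillator level tends to zero, so the
time-averaged energy diverges. Finally, $U^{-1}pU$ differs from
$p\cos\theta-\alpha x\sin\theta$ by an operator of norm $\alpha|K|$, whence
\[
 \alpha^2\sin^2\theta\,\langle x^2\rangle_n\le
 3\big(\langle p^2\rangle_{n+1}+\langle p^2\rangle_n+\alpha^2K^2\big).
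\]
The time average of $\langle p^2\rangle_n$ must then diverge as well, which
proves (iii).

Let $\Phi$ also be rational. On an open set of full measure in $\Omega$, the
eigenvalues $\lambda_k(\chi)$ of $W(\chi)$ have locally constant
multiplicity and are locally analytic, as are their projections
$\Pi_k(\chi)$. Here $\partial_1$ is the derivative along the lines with
$\ell=\re$. Suppose that $\partial_1\lambda_k$ vanishes on a set of positive
measure, and hence on an open set. For $\chi$ in this set, $\lambda_k(\chi)$
is an eigenvalue along a segment of the line through $\chi$, and by
analyticity along the whole line. Apply $(*)$ with $z'=0$. For $q=3,6$ no
kick is left, and for $q=4$ what is left is $A_3A_1=1$. So $\lambda_k=1$ on
an open set, contrary to (i).

Hence $\partial_1\lambda_k\ne0$ almost everywhere. It follows that $\nu$ is
absolutely continuous, and so are the spectra of $W$ and $U$. Moreover, for
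almost every $\chi$,
\[
 \frac1NW^{-N}\partial_1(W^N)
 =\frac1N\sum_{m=0}^{N-1}W^{-m}(W^{-1}\partial_1W)W^m
 \longrightarrow V=\sum_k\frac{\partial_1\lambda_k}{\lambda_k}\,\Pi_k .
\]
The convergence is bounded, so $V\in\mathcal M$, and $V$ has no kernel. By
normality, the convergence is strong on $L^2(\mathbb R)$ and $V$ has no
kernel there either. Equation (\ref{mom}) now gives
\[
 \lim_{N\to\infty}\frac{\langle p^2\rangle_{qN}}{N^2}=\hbar^2\|V\psi\|^2>0
\]
for every initial state $\psi$ of finite energy. Applying this to
$U\psi,\dots,U^{q-1}\psi$ gives the other residue classes. This proves (iv)
and the Theorem.

The analogy with the kicked rotator proposed in Ref.~[5] thus holds at
rational ratios in a precise sense. Apart from the antiresonances, the
momentum gain is unbounded, with no threshold in $K$. The half-circle
argument and its odd-denominator version do not depend on the phase of the
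kick. So (i) and (ii) also hold at every quasicrystal ratio for the cosine
kick of Ref.~[9].

Some questions remain open. For a quasicrystal, (ii) concerns the ensemble
and does not exclude individual localized states. It is therefore
compatible with the suppression seen in Ref.~[9], and one would like to
know whether localized states coexist with the transport proved here, as
they do in a disordered Landau level. Outside case (iv) our proof gives no
rate of growth. In particular, it does not decide when $G(N)$ follows the
linear law of classical diffusion.

\newpage

[1] G. Casati, B.V. Chirikov, F.M. Izrailev, J. Ford, Lecture Notes in
Physics {\bf 93}, 334 (1979); D.R. Grempel, R.E. Prange, S. Fishman,
Phys. Rev. A {\bf 29}, 1639 (1984)

[2] F.M. Izrailev, D.L. Shepelyansky, Theor. Math. Phys. {\bf 43}, 553
(1980)

[3] I. Guarneri, {\sl On the Spectrum of the Resonant Quantum Kicked
Rotor}, Ann. Henri Poincar\'e {\bf 10}, 1097 (2009), arXiv:0902.3896

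[4] A.A. Chernikov, R.Z. Sagdeev, D.A. Usikov, G.M. Zaslavsky, Computers
Math. Applic. {\bf 17}, 17 (1989)

[5] M. Frasca, {\sl Quantum Kicked Dynamics and Classical Diffusion},
arXiv:chao-dyn/9701007 (1997)

[6] G.P. Berman, V.Yu. Rubaev, G.M. Zaslavsky, Nonlinearity {\bf 4}, 543
(1991); I. Guarneri, F. Borgonovi, J. Phys. A {\bf 26}, 119 (1993);
F. Borgonovi, L. Rebuzzini, Phys. Rev. E {\bf 52}, 2302 (1995)

[7] I. Dana, Phys. Rev. Lett. {\bf 73}, 1609 (1994); I. Dana,
D.L. Dorofeev, Phys. Rev. E {\bf 72}, 046205 (2005), arXiv:nlin/0504030

[8] T.P. Billam, S.A. Gardiner, Phys. Rev. A {\bf 80}, 023414 (2009),
arXiv:0809.4373

[9] D.L. Shepelyansky, C. Sire, Europhys. Lett. {\bf 20}, 95 (1992);
G.A. Kells, J. Twamley, D.M. Heffernan, Phys. Rev. E {\bf 70}, 015203
(2004), arXiv:quant-ph/0307213

[10] J. Bellissard, A. van Elst, H. Schulz-Baldes, J. Math. Phys.
{\bf 35}, 5373 (1994); J.E. Avron, R. Seiler, B. Simon, Commun. Math.
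Phys. {\bf 159}, 399 (1994)

[11] F. Germinet, A. Klein, J.H. Schenker, Ann. Math. {\bf 166}, 215
(2007); G. Panati, C. Rojas-Molina, V. Rossi, {\sl Dynamical
delocalization in disordered 2D Chern insulators}, arXiv:2604.27194 (2026)

[12] M. Takesaki, {\sl Theory of Operator Algebras I} (Springer-Verlag,
New York, 1979), Chapter V

[13] L.G. Brown, in {\sl Geometric Methods in Operator Algebras}, Pitman
Res. Notes Math. {\bf 123}, 1 (1986)

[14] E. Borel, Acta Math. {\bf 20}, 357 (1897)

\end{document}
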